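# $K$-duality for absolute neighbourhood retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord and Lescure attached to a conical pseudomanifold $X$ a Lie groupoid whose $C^*$-algebra is $K$-dual to $C(X)$. We construct such a groupoid for every locally compact absolute neighbourhood retract, equivariantly for proper actions of locally compact groups, and we prove the duality over every open subset. It follows that the Dirac morphism of any second countable locally compact group is carried by a proper algebra. In the absence of a group, we determine exactly which spaces admit a duality of this local kind, and we show that the dual is unique.

## Introduction

On a closed manifold $V$, principal symbols identify the $K$-homology of $V$ with the $K$-theory of $T^*V$ [AS]. Connes and Skandalis [CS] and Kasparov [Ka] derived this from a $K$-duality between $C(V)$ and $C_0(T^*V)$. Recall that a $K$-duality between $A$ and $B$ consists of a Dirac element $D\in KK(A\otimes B,\mathbb C)$ and a dual Dirac element $\lambda\in KK(\mathbb C,A\otimes B)$ with
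$$\lambda\otimes_A D=1_B,\qquad \lambda\otimes_B D=1_A .$$

Debord and Lescure [DL1] proved such a duality for a compact pseudomanifold $X$ with a conical singularity. Their tangent space is a Lie groupoid $G$. Their Dirac element is $D=[\Psi]\otimes\partial$, where $\Psi:C^*(G)\otimes C(X)\to C^*(G)$ is multiplication and $\partial\in KK(C^*(G),\mathbb C)$. We ask how much regularity of $X$ such a theorem needs.

The mere existence of a $K$-dual says little: every compact metrizable space with finitely generated $K$-theory has one. A tangent space should lie over $X$, and the duality should survive restriction to open subsets. An algebra $P$ over $X$ and a class $\partial\in KK(P,\mathbb C)$ define, for each open $U\subset X$, a map
$$\mathrm{PD}_U:RKK_*(U;A,B)\longrightarrow KK_*(P(U)\otimes A,B),\qquad P(U)=C_0(U)P .$$
We call $(P,\partial)$ a *local dual* when all these maps are bijective.

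Our groupoid is assembled from the tangent spaces of cones introduced in [DL1]. A product of cones has a product groupoid as its tangent space, and each such groupoid is open in the next one. We approximate $X$ by open subsets of longer and longer products of cones, and let $G$ be the union of the corresponding groupoids. The Dirac element comes from the fact that the infinite product is $K$-theoretically a point.

Groups and spaces are locally compact, Hausdorff and second countable throughout. The notion of $\Gamma$-ANR is recalled in Section 2.2.

**Theorem A.** *Let $\Gamma$ be a group and $X$ a proper $\Gamma$-ANR. There are an amenable Lie groupoid $G$ with an action of $\Gamma$, an equivariant map $G^{(0)}\to X$ constant on $G$-orbits, and a class $\partial\in KK^\Gamma(C^*(G),\mathbb C)$ with the following properties.*

1. *For every closed subgroup $\Gamma'$, every $\Gamma'$-invariant open set $U\subset X$ and all separable $\Gamma'$-algebras $A,B$, the map*
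$$\mathrm{PD}_U:RKK^{\Gamma'}_*(U;A,B)\longrightarrow KK^{\Gamma'}_*(C^*(G)(U)\otimes A,B)$$
*is bijective.*
2. *If $X$ is compact, then $D=[\Psi]\otimes\partial$ is the Dirac element of an equivariant $K$-duality between $C^*(G)$ and $C(X)$.*

No smooth structure, stratification, triangulation or bound on the dimension is assumed. For trivial $\Gamma$ the theorem covers all topological manifolds, all finite-dimensional locally contractible spaces and all Hilbert cube manifolds. The groupoid depends on choices, its components have unbounded dimension, and its orbit space maps to $X$ without being equal to it. The next theorem shows that, for trivial $\Gamma$, the resulting algebra over $X$ is nevertheless canonical in $E$-theory. It also gives the exact range of the duality.

**Theorem B.** *A space $X$ has a separable nuclear local dual if and only if it satisfies*

**(W)** *for all compact sets $F,F'$ with $F\subset\operatorname{int}F'$, the image of $K^*(F')\to K^*(F)$ is finitely generated.*

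*Any two such local duals are isomorphic in $E$-theory over $X$.*

For spaces that satisfy (W) without being ANRs, we obtain an algebra but do not claim a groupoid. Theorem A also has a consequence for the Baum–Connes assembly map.

**Corollary C.** *For every group $\Gamma$, the Dirac morphism of Meyer and Nest [MN] can be chosen with a proper type I algebra as its source.*

Whether the source can always be taken proper is recorded as open in [EM1] and [NP].

The closest earlier results are the following. Debord and Lescure extended their duality to compact stratified pseudomanifolds [DL2]. Kasparov and Skandalis [KS1] and Emerson and Meyer [EM2] treated finite-dimensional simplicial complexes, equivariantly. The infinite-dimensional case is raised in [MN] and [Me]. Emerson and Meyer [EM3] developed the formalism of Kasparov duals, which we use, and treated bundles of smooth manifolds with boundary. For a compact ANR and trivial $\Gamma$, a global duality already follows from West's theorem that $X$ has finite homotopy type [We], so in that case the new content is the local statement.

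Recently Bunke [Bu] identified $E$-theory over a space with a category of sheaves, and Land and Volpe [LV] characterised sheaf-theoretic duality by a form of local contractibility. Together these provide abstract dualizing objects. They do not concern group actions, groupoids, or separable nuclear models in $KK$-theory, and we do not use them. Condition (W) is the $K$-theoretic form of a classical finiteness property of Wilder [Wi]. Our products of cones are modelled on Milnor's infinite join [Mi] and on Hilbert cube manifolds [Ch].

The sections are arranged as follows.

- Section 1 collects $KK$-tools and the permanence properties of the duality.
- Section 2 constructs the tangent space $G$.
- Sections 3 and 4 construct the Dirac and dual Dirac elements.
- Section 5 completes Theorem A, returns to the groupoid of [DL1], and proves Corollary C.
- Section 6 proves Theorem B.

## 1. Preliminaries

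### 1.1. $KK$-tools

All $C^*$-algebras are separable. A *$\Gamma$-manifold* is a smooth manifold with a continuous action of $\Gamma$ that preserves some Riemannian metric. The components of a Lie groupoid may have different dimensions.

For a $\Gamma$-space $Z$, a *$Z$-algebra* is a $\Gamma$-$C_0(Z)$-algebra. An algebra is *proper* if it is a $Z$-algebra for some proper $Z$. The groups
$$RKK^\Gamma_*(Z;A,B)=KK^{\Gamma\ltimes Z}_*(C_0(Z)\otimes A,C_0(Z)\otimes B)$$
are contravariant in $Z$ for all equivariant maps, and are homotopy invariant [Ka].

A $KK^\Gamma$-morphism is a *weak equivalence* if it is invertible in $KK^H$ for every compact subgroup $H$. We use three known facts.

**(K1)** If $P$ is proper, then $KK^\Gamma(P,\cdot)$ turns weak equivalences into bijections [MN, Sections 4 and 7]. In particular, a weak equivalence between proper algebras is invertible.

**(K2)** For a compact group, an equivariant extension with nuclear quotient is equivariantly semisplit: average a Choi–Effros section. Hence, for any $\Gamma$, the inclusion of an ideal with nuclear, equivariantly contractible quotient is a weak equivalence.

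**(K3)** Call an increasing sequence of invariant subalgebras $P_k\subset P$ *admissible* if there are equivariant completely positive contractions $P\to P_k$ converging pointwise to the identity. The mapping telescope then gives a natural exact sequence [MN, Section 2]
$$0\to{\varprojlim}^1KK^\Gamma_{*+1}(P_k,B)\to KK^\Gamma_*(P,B)\to\varprojlim KK^\Gamma_*(P_k,B)\to0 .$$
The same holds in $KK^{\Gamma\ltimes Z}$ if the contractions are $C_0(Z)$-linear.

A morphism of towers of groups is a *pro-isomorphism* if it has an inverse after shifting indices. It then induces isomorphisms on $\varprojlim$ and ${\varprojlim}^1$.

### 1.2. Local duals

Let $Z$ be proper, let $P$ be a nuclear $Z$-algebra, and let $\partial\in KK^\Gamma(P,\mathbb C)$. Tensoring with $P$ over $Z$ gives a functor $T_P:KK^{\Gamma\ltimes Z}\to KK^\Gamma$ (see [EM3]). For an invariant open set $U\subset Z$, put
$$\mathrm{PD}_U:RKK^\Gamma_*(U;A,B)\to KK^\Gamma_*(P(U)\otimes A,B),\qquad \alpha\mapsto T_{P(U)}(\alpha)\otimes(\partial|_{P(U)}\otimes1_B).$$

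**Definition 1.1.** The set $U$ is *good* if $\mathrm{PD}_U$ is bijective for all $A,B$. The pair $(P,\partial)$ is a *local dual* of $Z$ if every invariant open set is good.

Let $h:Z'\to Z$ be an equivariant map of proper spaces. Let $P'$ be a nuclear $Z'$-algebra and $\varphi:P'\to P$ an equivariant $C_0(Z)$-linear homomorphism. Give $P'$ the class $\varphi^*\partial$. Naturality of the tensor product over $Z$ yields
$$\varphi^*\circ\mathrm{PD}_Z=\mathrm{PD}_{Z'}\circ h^* .\tag{1}$$

**Lemma 1.2.**

(a) *If $h$ is an equivariant homotopy equivalence and $\varphi$ is a $KK^\Gamma$-equivalence, then $Z$ is good if and only if $Z'$ is.*

(b) *If $U$, $V$ and $U\cap V$ are good, so is $U\cup V$.*

(c) *Let $U$ be the increasing union of invariant open sets $U_k$, and let $P_k\subset P(U_k)$ form an admissible sequence in $P(U)$. Suppose that, for all $A,B$, the maps $RKK^\Gamma_*(U_k;A,B)\to KK^\Gamma_*(P_k\otimes A,B)$ induced by $\mathrm{PD}$ form a pro-isomorphism. Then $U$ is good. In particular, increasing unions of good sets are good.*

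*Proof.* Part (a) follows from (1).

For a commutative $Z$-algebra $\mathcal A$, the formula defining $\mathrm{PD}$ gives a map
$$KK^{\Gamma\ltimes Z}_*(\mathcal A\otimes A,C_0(Z)\otimes B)\to KK_*^\Gamma((P\otimes_Z\mathcal A)\otimes A,B).$$
It is natural in $\mathcal A$. It is compatible with the exact sequences of semisplit extensions and of mapping telescopes, because $T_P$ preserves both. For $\mathcal A=C_0(U)$ it is $\mathrm{PD}_U$, since a cycle on a module $\mathcal E$ is homotopic to its restriction to $C_0(U)\mathcal E$.

For (b), consider the following open subset of $(U\cup V)\times\mathbb R$:
$$T=\big(U\times\,]-\infty,0[\big)\cup\big((U\cap V)\times\mathbb R\big)\cup\big(V\times\,]0,\infty[\big).$$
Evaluation at $0$ gives an extension of $Z$-algebras
$$0\to C_0(U\times\,]-\infty,0[)\oplus C_0(V\times\,]0,\infty[)\to C_0(T)\to C_0(U\cap V)\to0 .$$
It is semisplit by tensoring with a bump function. By the five lemma, the map above is bijective for $\mathcal A=C_0(T)$.

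Choose an invariant continuous $\chi:U\cup V\to[-1,1]$ equal to $-1$ off $V$ and to $1$ off $U$. The map $(z,t)\mapsto(z,\chi(z)+\tanh t)$ embeds $(U\cup V)\times\mathbb R$ in $T$ as an open subset. Linear interpolation with the identity gives open embeddings. They preserve $T$, because the fibres of $T$ are intervals. So $C_0(T)$ and $C_0((U\cup V)\times\mathbb R)$ are homotopy equivalent $Z$-algebras, and (b) follows.

For (c), invariant cut-off functions show that the sequences $C_0(U_k)$ and $P(U_k)$ are admissible. Map the Milnor sequence of $(C_0(U_k))$ to that of $(P(U_k))$ by $\mathrm{PD}$, and then to that of $(P_k)$. The composite is bijective on the two outer terms, hence on the middle one. ∎

### 1.3. Manifolds

Let $N$ be a proper $\Gamma$-manifold. The Dolbeault class $D_N\in KK^\Gamma(C_0(T^*N),\mathbb C)$ is compatible with restriction to open subsets, and it makes $N$ good ([Ka, Section 4], [EM3, Section 7]). So it defines a local dual. We need to recognise other classes with this property.

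For $H$ compact, an *$H$-ball centred at $x$* is an invariant open set that is $H$-diffeomorphic to a representation of $H$, with $x$ corresponding to $0$.

**Lemma 1.3.** *Let $\partial\in KK^\Gamma(C_0(T^*N),\mathbb C)$. Suppose that each $x\in N$ is the centre of a $\Gamma_x$-ball $\mathbb B$ such that $\partial|_{C_0(T^*\mathbb B)}$ is a $KK^{\Gamma_x}$-equivalence. Then $(C_0(T^*N),\partial)$ is a local dual.*

*Proof.* Write $\mathrm{PD}^D$ and $\mathrm{PD}^\partial$ for the two duality maps. There is $u\in RKK^\Gamma_0(N;\mathbb C,\mathbb C)$ with $\partial=\mathrm{PD}^D(u)$. Then $\mathrm{PD}^\partial(\alpha)=\mathrm{PD}^D(\alpha\cdot u)$ over every invariant open set.

The ball $\mathbb B$ is $\Gamma_x$-contractible, so over it $\partial=u_x\cdot D_{\mathbb B}$ with $u_x\in R(\Gamma_x)$. Both $\partial$ and $D_{\mathbb B}$ are invertible there, the latter by Bott periodicity. Hence $u_x$ is a unit.

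The stabiliser of a component of $N$ acts on it through a closed subgroup of its isometry group, which is a Lie group. So the orbit of $x$ has an invariant tubular neighbourhood $U$. Evaluation at $x$ is a ring isomorphism $RKK^\Gamma_0(U;\mathbb C,\mathbb C)\cong R(\Gamma_x)$. Thus $u|_U$ is invertible, and all invariant open subsets of $U$ are good. By Lemma 1.2(b) and (c), this last property passes to countable unions. ∎

We shall also use the equivariant index form of Bott periodicity. For an $H$-ball $\mathbb B$, Connes' tangent groupoid [Co, II.5] defines a class in $KK^H(C_0(T^*\mathbb B),\mathcal K(L^2\mathbb B))$. *This class is invertible.* Indeed, it sends the Bott generator to its analytic index, which is $1\in R(H)$ by the normalisation axiom of [AS].

## 2. The Geometry

### 2.1. The tangent space of a cone

Let $L$ be a $\Gamma$-manifold, not necessarily compact. Let $cL$ be the one-point compactification of $L\times\,]0,1]$, and denote the added point by $*$. For compact $L$ this is the usual cone, and $c(\mathrm{pt})=[0,1]$. The scaling $u\cdot(m,t)=(m,ut)$, for $u\in[0,1]$, is an equivariant contraction of $cL$ to $*$. We use the same notation for products of cones.

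Put $M=L\times\,]-1,\infty[$, $M^-=L\times\,]-1,0[$ and $M^+=L\times\,]0,\infty[$. Debord and Lescure [DL1, Section 2] define Lie groupoids
$$G'_L=(M^-\times M^-)\cup T\overline{M^+},\qquad \mathcal G_L=(G'_L\times\{0\})\cup(M\times M\times\,]0,1]).$$
Near $t=0$, the charts of $G'_L$ are $(x,y)\mapsto(\phi(x),(\phi(y)-\phi(x))/\tau(x))$. Here $\phi$ is a chart of $M$, and $\tau\ge0$ is a fixed smooth function of $t$ that vanishes exactly for $t\geq0$. For $\mathcal G_L$, one adds the deformation parameter to $\tau$. The construction is local along $L$ and natural under diffeomorphisms. So it does not require $L$ to be compact, and it is $\Gamma$-equivariant.

We add one isolated unit $o$, fixed by $\Gamma$, to the open orbit:
$$G_L=(M^-\sqcup\{o\})^2\cup T\overline{M^+}.$$
The new arrows form open and closed submanifolds, so $G_L$ is again an amenable Lie groupoid. Its algebra $A_L=C^*(G_L)$ is an extension
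$$0\to J_L=\mathcal K(L^2(M^-)\oplus\mathbb C)\to A_L\to C_0([0,\infty[)\otimes C_0(T^*L\times\mathbb R)\to0 .\tag{2}$$
The characteristic function of the unit $o$ is an invariant rank one projection $p\in J_L$.

Define $\pi:G_L^{(0)}\to cL$ by $\pi(m,t)=(m,\min(t,1))$ for $t>0$, and $\pi=*$ elsewhere. This map is continuous and constant on orbits. It makes $A_L$ a $cL$-algebra, with $J_L$ supported at $*$ and $A_L(cL\setminus\{*\})=C_0(T^*M^+)$.

**Lemma 2.1.** *Let $H\subset\Gamma$ be compact. The inclusion $\mathbb Cp\subset A_L$ is a $KK^H$-equivalence. So is $C_0(T^*\mathbb B)\subset A_L$, for every $H$-ball $\mathbb B\subset M^+$.*

*Proof.* The quotient in (2) is contractible, so the first claim follows from (K2). In the same way, the inclusions $\mathcal K(L^2M^-)\subset C^*(G'_L)\subset A_L$ are $KK^H$-equivalences.

Let $\delta=[e_0]^{-1}\otimes[e_1]\in KK^H(C^*(G_L'),\mathcal K(L^2M))$ be defined by the evaluations of $C^*(\mathcal G_L)$ at $0$ and $1$. Over $M^-$ the deformation is constant. So $\delta$ restricts there to the inclusion $\mathcal K(L^2M^-)\subset\mathcal K(L^2M)$, and therefore $\delta$ is invertible.

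Over $\mathbb B$ the deformation is Connes' tangent groupoid. So the restriction of $\delta$ to $C_0(T^*\mathbb B)$ is also invertible, and the second claim follows. ∎

### 2.2. Resolution of an ANR by products of cones

**Definition 2.2.** A proper $\Gamma$-space $X$ is a *$\Gamma$-ANR* if every equivariant map to $X$ from a closed invariant subset of a proper $\Gamma$-space extends equivariantly to an invariant neighbourhood.

For trivial $\Gamma$, every ANR in the usual sense has this property. We now fix a $\Gamma$-ANR $X$.

Apply the definition to the subset $(X^2\times\{0,1\})\cup(\text{diagonal}\times[0,1])$ of $X^2\times[0,1]$. We obtain an invariant open neighbourhood $\Omega$ of the diagonal and an equivariant map $\eta:\Omega\times[0,1]\to X$ with
$$\eta(x,x',0)=x,\qquad\eta(x,x',1)=x',\qquad\eta(x,x,u)=x .$$

We use the approximate slice theorem ([An1, Theorem 5.1], in the form stated in [An2, Theorem 2.4]). For $x\in X$ and a neighbourhood $V$ of $x$, it provides:

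- a compact subgroup $H$ such that $\Gamma/H$ is a $\Gamma$-manifold;
- an invariant open set $U\ni x$;
- an equivariant map $m:U\to\Gamma/H$ with $x\in m^{-1}(eH)\subset V$.

**Lemma 2.3.** *There are a countable product of cones $Q'$, an invariant open set $N\subset Q'$, and equivariant maps $\iota:X\to N$ and $r:N\to X$ with $r\iota=\mathrm{id}$.*

*Proof.* Let $V'$ be a neighbourhood of $x$. Choose a neighbourhood $V$ of $x$ and an open neighbourhood $W$ of $e$ with $WV\subset V'$, and take $H,U,m$ as above. Then $m^{-1}(WH/H)=W\,m^{-1}(eH)\subset V'$.

Choose an invariant continuous $t:X\to[0,1]$ that vanishes off $U$ and is positive at $x$. The pair $(m,t)$ defines an equivariant continuous map $X\to c(\Gamma/H)$, equal to $*$ where $t=0$. The preimage of $(WH/H)\times\,]0,1]$ is a neighbourhood of $x$ contained in $V'$.

By second countability, countably many such maps $(m_i,t_i)$ suffice to produce a base of $X$ in this way. Hence
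$$\iota=\big((m_i,t_i),\,t_i\big)_{i\geq1}:X\to Q'=\prod_{i\ge1}\big(c(\Gamma/H_i)\times[0,1]\big)$$
is an embedding.

Let $E$ be the set of points $(y_i,z_i)_i\in Q'$ such that $\max_i2^{-i}z_i>0$ and $y_j\neq*$ for every $j$ attaining this maximum. It is invariant and contains $\iota(X)$. It is open, because the set of maximising indices is finite and can only shrink under small perturbations.

The action on $E$ is proper. Indeed, suppose that $e_n\to e$ and $g_ne_n\to e'$ in $E$. Then $e$ and $e'$ have the same coordinates $z_i$. So for some $j$, both have their coordinate $y_j$ in the proper space $\Gamma/H_j\times\,]0,1]$. Hence $(g_n)$ has a convergent subsequence.

Being locally compact, $\iota(X)$ is closed in an invariant open subset of $E$. Definition 2.2 extends $\iota^{-1}$ to an invariant open neighbourhood $N$. ∎

Let $Q'_k\subset Q'$ be the product of the first $k$ factors, all other coordinates being at the vertex. Let $\iota_k:X\to Q'_k$ be the truncation of $\iota$, so that $\iota_k\to\iota$ uniformly. Put $N_k=N\cap Q'_k$. Define finite products of cones by
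$$Q_0=\mathrm{pt},\qquad Q_k=Q_{k-1}\times[0,1]\times Q'_k ,$$
and embed $Q_{k-1}$ in $Q_k$ by $y\mapsto(y,0,*)$.

Fix a continuous $\phi:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Starting from $O_0=\emptyset$, we define invariant open sets $O_k\subset Q_k$ and equivariant maps $f_k:O_k\to X$. The set $O_k$ is the union of the three open sets of points $(y,b,w)$ listed below.

| Condition | Value of $f_k(y,b,w)$ |
|---|---|
| $y\in O_{k-1}$ and $b<\frac13$ | $f_{k-1}(y)$ |
| $y\in O_{k-1}$, $w\in N_k$ and $(f_{k-1}(y),r(w))\in\Omega$ | $\eta(f_{k-1}(y),r(w),\phi(b))$ |
| $w\in N_k$ and $b>\frac23$ | $r(w)$ |

The formulas agree on overlaps. We have $O_k\cap Q_{k-1}=O_{k-1}$, and $f_k$ extends $f_{k-1}$. Each $O_k$ is a proper $\Gamma$-space, since it maps equivariantly to $X$.

**Proposition 2.4.** *Let $\Gamma'\subset\Gamma$ be closed. Let $V,V'\subset X$ be $\Gamma'$-invariant open sets such that $\overline V\subset V'$ and $\overline V/\Gamma'$ is compact. For all large $l$ there is a $\Gamma'$-map $s:V\to f_l^{-1}(V')$ such that $f_ls$ and $sf_{l-1}$ are $\Gamma'$-homotopic to the inclusions*
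$$V\subset V'\qquad\text{and}\qquad f_{l-1}^{-1}(V)\subset f_l^{-1}(V').$$

*Proof.* Consider the pairs $(x,w)\in X\times N$ with $(x,r(w))\in\Omega$ and $\eta(x,r(w),[0,1])\subset V'$. They form a $\Gamma'$-invariant open set that contains the graph of $\iota|_{\overline V}$. Choose a compact $C\subset\overline V$ with $\Gamma'C=\overline V$. For large $l$, this open set contains the graph of $\iota_l|_C$, and hence that of $\iota_l|_{\overline V}$.

Put $s(x)=(*,1,\iota_l(x))$. Then $f_ls=r\iota_l$, and $\eta(x,r\iota_l(x),\cdot)$ is the first homotopy.

Now let $y\in f_{l-1}^{-1}(V)$, and put $x=f_{l-1}(y)$ and $w=\iota_l(x)$. Join $(y,0,*)$ to $s(x)$ by the three paths
$$(y,0,u\cdot w),\qquad(y,u,w),\qquad((1-u)\cdot y,1,w),\qquad u\in[0,1].$$
They lie in the first, second and third open set respectively. Along them, $f_l$ stays in $\eta(x,r(w),[0,1])\subset V'$. They depend continuously and equivariantly on $y$, so they give the second homotopy. ∎

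### 2.3. The tangent space of $X$ and its $C^*$-algebra

Write $Q_k=cL_1\times\dots\times cL_{n_k}$, and put
$$\mathbf G_k=G_{L_1}\times\dots\times G_{L_{n_k}},\qquad \mathbf A_k=C^*(\mathbf G_k)=A_{L_1}\otimes\dots\otimes A_{L_{n_k}} .$$
Filling the new coordinates with $o$ identifies $\mathbf G_{k-1}$ with the restriction of $\mathbf G_k$ to an open and closed set of units. The union $\mathbf G$ of the $\mathbf G_k$ is therefore a Lie groupoid.

Its algebra $\mathbf A$ is the inductive limit of the $\mathbf A_k$ under the maps $a\mapsto a\otimes p\otimes\dots\otimes p$. We have $\mathbf A_k=q_k\mathbf Aq_k$, where the invariant multiplier projections $q_k$ increase strictly to $1$. The maps $\pi$ of the factors give maps $\pi:\mathbf G_k^{(0)}\to Q_k$.

**Definition 2.5.** The *tangent space* of $X$ is the open subgroupoid
$$G=\bigcup_k\mathbf G_k|_{\pi^{-1}(O_k)}\subset\mathbf G,$$
equipped with the map $G^{(0)}\to X$ given by the maps $f_k\circ\pi$.

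This map is equivariant and constant on orbits. So $C^*(G)$ is an $X$-algebra, and for $U\subset X$ open,
$$C^*(G)(U)=\overline{\bigcup\nolimits_k\mathbf A_k(f_k^{-1}U)},\qquad q_k\,C^*(G)(U)\,q_k=\mathbf A_k(f_k^{-1}U).\tag{3}$$
The groupoid $G$ is amenable, being an increasing union of open amenable subgroupoids. By (2), the corners in (3) are of type I. Hence so is $C^*(G)$.

## 3. The Dirac element

Let $j:\mathbb C\to\mathbf A$ send $1$ to $p\otimes p\otimes\cdots$.

**Lemma 3.1.** *The map $j$ and the inclusions $\mathbf A_k\subset\mathbf A$ are weak equivalences.*

*Proof.* By Lemma 2.1, each inclusion $\mathbf A_{k-1}\subset\mathbf A_k$ is a weak equivalence, where $\mathbf A_0=\mathbb C$. Compression by $q_k$ makes the sequence admissible. For $H$ compact, (K3) shows that $KK^H(\mathbf A,B)\to KK^H(\mathbf A_k,B)$ is bijective for every $B$. Now apply the Yoneda lemma. ∎

Let $P\subset\mathbf A$ be an invariant subalgebra that is proper. By (K1), there is a unique $\partial_P\in KK^\Gamma(P,\mathbb C)$ with
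$$\partial_P\otimes[j]=[P\hookrightarrow\mathbf A].$$
By uniqueness, these classes are compatible with restriction to proper subalgebras and to closed subgroups. We denote all of them by $\partial$.

**Definition 3.2.** The *Dirac class* of $X$ is $\partial=\partial_{C^*(G)}$. If $X$ is compact, the *Dirac element* is
$$D=[\Psi]\otimes\partial\in KK^\Gamma(C^*(G)\otimes C(X),\mathbb C).$$

For compact $\Gamma$, the proof of Lemma 2.1 shows that $[j]^{-1}$ restricts on $\mathbf A_k$ to the exterior product of the deformation classes $\delta$, up to Morita equivalence. So $\partial$ is built from the classes used in [DL1].

## 4. The dual Dirac element

We shall obtain the dual Dirac element as $\mathrm{PD}_X^{-1}(1)$, so we first prove that $\mathrm{PD}$ is bijective. In this section $\Gamma'$ is a closed subgroup of $\Gamma$, and all notions refer to the action of $\Gamma'$.

**Proposition 4.1.** *Let $O\subset Q_k$ be an invariant open set on which the action is proper. Then $O$ is good for $(\mathbf A_k(O),\partial)$.*

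*Proof.* We prove a more general statement. For each $i\le n_k$, let $(Z_i,B_i)$ be one of the pairs
$$(cL_i,\,A_{L_i}),\qquad(M_i^+,\,C_0(T^*M_i^+)),\qquad(\{*\},\,\mathbb Cp).$$
Put $Z=\prod Z_i$ and $\mathbf B=\bigotimes B_i\subset\mathbf A$. We show that every proper invariant open set $O\subset Z$ is good for $(\mathbf B(O),\partial)$. The proof is by induction on the number of factors of the first kind.

Suppose there is no such factor. Then $O$ is a proper manifold and $\mathbf B(O)=C_0(T^*O)$. Let $x\in O$ have stabiliser $H$. Choose in $O$ a product $\mathbb B$ of $H$-balls centred at the coordinates of $x$. By Lemmas 2.1 and 3.1, the inclusion $C_0(T^*\mathbb B)\subset\mathbf A$ is a $KK^H$-equivalence. Hence so is the restriction of $\partial$ to $C_0(T^*\mathbb B)$, and Lemma 1.3 applies.

Otherwise write $Z=Z^0\times cL$ and $\mathbf B=\mathbf B^0\otimes A_L$. Put
$$O'=\{(z,x)\in O: x\neq*\},\qquad O^0=\{z:(z,*)\in O\},$$
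$$O''=\{(z,x):(z,u\cdot x)\in O\ \text{ for all }u\in[0,1]\}.$$
These sets are invariant and open, and $O=O'\cup O''$.

*Every invariant open set $U\subset O'$ is good.* Let $\widetilde U\subset Z^0\times M^+$ be its preimage under $\mathrm{id}\times\pi$. The map $\widetilde U\to U$ is a homotopy equivalence, by linear interpolation between $t$ and $\min(t,1)$. The two sets carry the same algebra, and $\widetilde U$ is good by induction. Apply Lemma 1.2(a).

*The set $O''$ is good.* Scaling retracts $O''$ onto $O^0$, which is good by induction. By (2), the algebra $\mathbf B(O'')$ contains the ideal $\mathbf B^0(O^0)\otimes J_L$. The quotient is the ideal of
$$C_0([0,\infty[)\otimes\mathbf B^0\otimes C_0(T^*L\times\mathbb R)$$
supported on the open set $\{(t,z,m):(z,\pi(m,t))\in O''\}$.

This set is stable under decreasing $t$. So the translations $a\mapsto a(\cdot+s)$, for $s\in[0,\infty]$, preserve the quotient and contract it equivariantly. By (K2), the inclusion $\mathbf B^0(O^0)\otimes p\subset\mathbf B(O'')$ is a weak equivalence. By (K1) it is invertible, and Lemma 1.2(a) applies.

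Thus $O'$, $O''$ and $O'\cap O''$ are good. So is $O$, by Lemma 1.2(b). ∎

**Proposition 4.2.** *The pair $(C^*(G),\partial)$ is a local dual of $X$ for the action of $\Gamma'$.*

*Proof.* Let $U$ be invariant and open. Exhaust it by invariant open sets $V_k$ such that $\overline{V_k}\subset V_{k+1}$ and $\overline{V_k}/\Gamma'$ is compact. Put $W_k=f_k^{-1}(V_k)$ and $P_k=\mathbf A_k(W_k)$.

Choose invariant continuous functions $\chi_k:X\to[0,1]$, supported in $V_k$ and equal to $1$ on $V_{k-1}$. By (3), the maps $a\mapsto\chi_k\,q_kaq_k$ make $(P_k)$ an admissible sequence in $C^*(G)(U)$.

By (1), the morphism of towers in Lemma 1.2(c) is the composite
$$RKK^{\Gamma'}_*(V_k;A,B)\xrightarrow{\ f_k^*\ }RKK^{\Gamma'}_*(W_k;A,B)\xrightarrow{\ \mathrm{PD}\ }KK^{\Gamma'}_*(P_k\otimes A,B).$$
The second arrow is bijective by Proposition 4.1.

Apply Proposition 2.4 to $V_k\subset V_{k+1}$. It gives $l>k$ and a map $s:V_k\to W_l$ such that $s^*f_l^*$ and $f_k^*s^*$ are the transition maps of the two towers. So the first arrow is a pro-isomorphism, and $U$ is good. ∎

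**Definition 4.3.** The *dual Dirac element* is
$$\lambda=\mathrm{PD}_X^{-1}(1_{C^*(G)})\in RKK^\Gamma_0(X;\mathbb C,C^*(G)).$$

## 5. The Poincaré duality

Proposition 4.2 is the first part of Theorem A. The second part is contained in the next statement, applied to $P=C^*(G)$. The argument is formal and follows [EM3].

**Theorem 5.1.** *Let $X$ be good for $(P,\partial)$, and let $\lambda=\mathrm{PD}_X^{-1}(1_P)$.*

1. *The inverse of $\mathrm{PD}_X$ is $g\mapsto\lambda\otimes_Pg$. Thus $(P,\partial,\lambda)$ is a Kasparov dual in the sense of [EM3].*
2. *The class $T_P(\lambda)\in KK^\Gamma(P,P\otimes P)$ is invariant under the flip.*
3. *If $X$ is compact, then $\lambda\in KK^\Gamma(\mathbb C,C(X)\otimes P)$ and $D=[\Psi]\otimes\partial$ satisfy*
$$\lambda\otimes_{C(X)}D=1_P,\qquad\lambda\otimes_PD=1_{C(X)} .$$

### 5.1. Computation of the products

By definition, $T_P(\lambda)\otimes(\partial\otimes1_P)=1_P$. Let $g\in KK^\Gamma_*(P\otimes A,B)$. Since exterior products commute,
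$$\mathrm{PD}_X(\lambda\otimes_Pg)=\big((T_P(\lambda)\otimes(\partial\otimes1_P))\otimes 1_A\big)\otimes g=g .$$
This proves assertion 1.

The exterior square $\lambda\otimes_X\lambda\in RKK^\Gamma_0(X;\mathbb C,P\otimes P)$ is flip invariant. By functoriality of $T_P$,
$$\mathrm{PD}_X(\lambda\otimes_X\lambda)=T_P(\lambda)\otimes(\mathrm{PD}_X(\lambda)\otimes1_P)=T_P(\lambda).$$
This proves assertion 2.

For compact $X$ we have $RKK^\Gamma_*(X;A,B)=KK^\Gamma_*(A,C(X)\otimes B)$. Under this identification, $T_P(\alpha)=\alpha\otimes_{C(X)}[\Psi]$, and so
$$\mathrm{PD}_X(\alpha)=\alpha\otimes_{C(X)}D .\tag{4}$$
Taking $\alpha=\lambda$ gives $\lambda\otimes_{C(X)}D=1_P$. Taking $\alpha=1_{C(X)}$ gives $\mathrm{PD}_X(1_{C(X)})=D$, and therefore $\lambda\otimes_PD=1_{C(X)}$ by assertion 1. This completes the proofs of Theorem 5.1 and Theorem A. ∎

### 5.2. The conical case

The same tools strengthen the theorem of [DL1] for its own groupoid.

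**Proposition 5.2.** *Let $X$ be a compact pseudomanifold with a conical point $c$. The algebra and the class $\partial$ constructed in [DL1] form a local dual of $X$. In particular, $\lambda\otimes_{C(X)}[\Psi]$ is invariant under the flip.*

*Proof.* Over $X\setminus\{c\}$, the class $\partial$ is that of Connes' tangent groupoid. By Lemma 1.3, every open subset of $X\setminus\{c\}$ is good.

Let $C$ be a small open cone around $c$. The algebra over $C$ contains the ideal $\mathcal K(L^2M^-)$, with contractible quotient. The class $\partial$ sends a rank one projection of this ideal to $1$, as in Lemma 2.1. So $C$ is good, by Lemma 1.2(a) applied to $\{c\}\subset C$.

An open set $U\ni c$ is the union of $U\setminus\{c\}$ and such a cone, so Lemma 1.2(b) applies. The last claim is Theorem 5.1(2). ∎

This flip invariance was left undecided in [DL1, Section 5.2].

### 5.3. The Dirac morphism of a group

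*Proof of Corollary C.* Let $C$ be the compact convex set of positive measures on $\Gamma$ of mass at most $1$, with the weak* topology. Let $X\subset C$ be the open subset of measures of mass greater than $1/2$. This is the universal proper $\Gamma$-space of [KS2].

We check that $X$ is a $\Gamma$-ANR. Let $F$ be an equivariant map to $X$ from a closed invariant subset of a proper space $Z$. By Dugundji's theorem, $F$ has a continuous extension $\widetilde F:Z\to C$. Choose a cut-off function $\chi$ on $Z$ with $\int_\Gamma\chi(g^{-1}z)\,dg=1$. Then
$$z\longmapsto\int_\Gamma\chi(g^{-1}z)\,g\widetilde F(g^{-1}z)\,dg$$
is an equivariant continuous extension of $F$ with values in $C$. The preimage of $X$ is the required neighbourhood.

Let $G$ be the tangent space of $X$, and let $H\subset\Gamma$ be compact. The space $X$ is convex and has an $H$-fixed point, so it is $H$-contractible. By Theorem A(1), the composite
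$$KK^H(\mathbb C,B)\cong RKK^H(X;\mathbb C,B)\xrightarrow{\ \mathrm{PD}\ }KK^H(C^*(G),B)$$
is bijective for all $B$. This composite is the product with $\partial$.

So $\partial$ is a weak equivalence from the proper type I algebra $C^*(G)$ to $\mathbb C$. Proper algebras belong to the localising subcategory generated by compactly induced algebras [MN, Section 7]. Hence $\partial$ is a Dirac morphism. ∎

In particular, whenever $\Gamma$ has a dual Dirac morphism in the sense of [MN], the associated $\gamma$-element factors through a proper algebra.

## 6. The spaces that have a local dual

In this section $\Gamma$ is trivial, and we prove Theorem B.

### 6.1. Necessity of (W)

Let $(P,\partial)$ be a local dual, and let $F\subset U=\operatorname{int}F'$. By Theorem 5.1(1), every element of $RKK_*(U;\mathbb C,\mathbb C)$ has the form $\lambda_U\otimes_{P(U)}g$, where $\lambda_U=\mathrm{PD}_U^{-1}(1)$.

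The compact set $F$ is an inverse limit of finite polyhedra. So $\lambda_U|_F\in K_0(C(F)\otimes P(U))$ comes from $K_0(C(Y)\otimes P(U))$, for some map from $F$ to a finite polyhedron $Y$. The image of $K^*(F')$ in $K^*(F)$ therefore lies in the image of $K^*(Y)$, which is finitely generated.

### 6.2. Sufficiency of (W)

Let $\mathcal N$ be the bootstrap class of nuclear algebras [RS]. An algebra is *of finite type* if it lies in $\mathcal N$ and has finitely generated $K$-theory. Such an algebra $R$ has a $K$-dual $R^\vee$, again of finite type.

**Lemma 6.1.** *Let $a,b$ be composable $KK$-morphisms between algebras in $\mathcal N$, each with finitely generated image in $K$-theory. Then $a\otimes b$ factors through an algebra of finite type.*

*Proof.* By the universal coefficient theorem, $a=a_0+a_1$, where $a_0$ factors through an algebra realising the image of $a$, and $a_1$ vanishes on $K$-theory. Write $b=b_0+b_1$ in the same way. Naturality of the universal coefficient sequence gives $a_1\otimes b_1=0$. Hence $a\otimes b=a_0\otimes b+a_1\otimes b_0$, which factors through a direct sum of two algebras of finite type. ∎

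Assume (W) from now on. By inserting an intermediate compact set, we see that $C(F')\to C(F)$ factors in $KK$ through an algebra of finite type whenever $F\subset\operatorname{int}F'$.

Put $K^c_*(U)=\varinjlim KK_*(C(F),\mathbb C)$, the limit being over compact sets $F\subset U$. Let $P$ be a nuclear $X$-algebra and $\partial\in KK(P,\mathbb C)$. For $V$ open inside a compact set $F$, multiplication and $\partial$ define a class $D_{V,F}\in KK(P(V)\otimes C(F),\mathbb C)$. The products with these classes combine into maps
$$\mu_U:K_*(P(U))\to K^c_*(U).$$

**Lemma 6.2.** *If $P(U)\in\mathcal N$ and $\mu_U$ is bijective for every open $U$, then $(P,\partial)$ is a local dual.*

*Proof.* Exhaust $U$ by open sets $V_k$ with compact closures $F_k\subset V_{k+1}$. Factor the restriction maps in $KK$ as
$$C(F_{k+1})\to R_k\to C(F_k),$$
with $R_k$ of finite type. The $R_k$ form a tower. The classes $D_{V_k,F_k}$ give a morphism of inductive systems $\nu_k:P(V_k)\to R_k^\vee$ in $KK$. On the limits of the $K$-theory groups it induces $\mu_U$, which is bijective.

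The map $K_*(P(V_k))\to K_*(P(V_{k+1}))$ identifies with $K^c_*(V_k)\to K^c_*(V_{k+1})$. The latter factors through the $K$-homology of an algebra of finite type, so it has finitely generated image. By Lemma 6.1, the system $(P(V_k))$ is isomorphic, as an ind-object of $KK$, to a system of algebras of finite type.

For $R$ of finite type, the universal coefficient theorem shows that $\nu$ induces a bijection on $\varinjlim KK(R,\cdot)$. By the Yoneda lemma, $\nu$ is an isomorphism of ind-objects.

Now consider the morphisms of towers
$$KK_*(R_k^\vee\otimes A,B)=KK_*(A,R_k\otimes B)\to RKK_*(F_k;A,B)\to RKK_*(V_k;A,B)\xrightarrow{\mathrm{PD}}KK_*(P(V_k)\otimes A,B).$$
The first two arrows are pro-isomorphisms, because the towers interleave. By (1) and (4), the composite is $\nu_k^*$, which is also a pro-isomorphism. Hence $\mathrm{PD}$ is a pro-isomorphism, and Lemma 1.2(c) applies. ∎

**Lemma 6.3.** *Let $P_0$ be an $X$-algebra with $P_0(U)\in\mathcal N$ for all $U$, and let $\partial_0\in KK(P_0,\mathbb C)$. There are a pair $(P,\partial)$ satisfying the hypotheses of Lemma 6.2 and a $C_0(X)$-linear homomorphism $P_0\to P$ that pulls $\partial$ back to $\partial_0$.*

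*Proof.* We attach cells, as in the proof of Brown representability. Let $\mathcal V$ be a countable base of relatively compact open sets, closed under finite unions. Let $S$ stand for $\mathbb C$ or $C_0(\mathbb R)$, according to parity.

*Generators.* Let $V,V'\in\mathcal V$ with $\overline V\subset V'$. The image of $KK_*(C(\overline V),\mathbb C)$ in $KK_*(C(\overline{V'}),\mathbb C)$ is finitely generated, hence countable. For each $y$ in this image, add to $P_0$ a direct summand $S\otimes C(\overline{V'})$ carrying the class $y$. Doing this for all $V,V'$ gives a pair $(P_1,\partial_1)$ for which every $\mu_U$ is onto. Surjectivity persists at the later stages.

*Relations.* Suppose $(P_n,\partial_n)$ has been constructed. Let $V\subset V'$ belong to $\mathcal V$, and put $F=\overline{V'}$. Let $x\in K_*(P_n(V))$ satisfy $x\otimes_{P_n(V)}D_{V,F}=0$.

Represent $x$ by a cycle for $KK_1(S,P_n(V))$. The algebra $C_0(X)$ acts centrally on its module, and the action factors through $C(F)$. So this cycle is also a $C_0(X)$-linear cycle from $S\otimes C(F)$ to $P_n$. After stabilisation, it defines a semisplit extension of $X$-algebras
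$$0\to P_n\otimes\mathcal K\to P_{n+1}\to S\otimes C(F)\to0 .$$
The product of the class of this extension with $\partial_n$ is $x\otimes_{P_n(V)}D_{V,F}=0$. Hence $\partial_n$ extends to a class $\partial_{n+1}$.

For every open $U\supset F$, the element $x$ lies in the image of the boundary map of the extension restricted to $U$. So it vanishes in $K_*(P_{n+1}(U))$. All the ideals $P_{n+1}(U)$ remain in $\mathcal N$.

Each stage has only countably many triples $(V,V',x)$. By a diagonal enumeration, we treat each of them at some later stage. Let $P=\varinjlim P_n$. The Milnor sequence for nuclear algebras [RS] provides a class $\partial$ extending all the $\partial_n$, and each $P(U)$ lies in $\mathcal N$.

Finally, an element of $\ker\mu_U$ is represented by some triple $(V,V',x)$ with $\overline{V'}\subset U$. It is therefore zero. ∎

Taking $P_0=0$ proves the existence statement of Theorem B.

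### 6.3. Uniqueness

Let $(P',\partial')$ and $(P'',\partial'')$ be local duals. Then (W) holds, so there is also a local dual $P$ as constructed above. The algebras $P'(U)$, $P''(U)$ and $P(U)$ all corepresent the functor $RKK(U;\mathbb C,\cdot)$ on $KK$. They are therefore $KK$-equivalent, and all lie in $\mathcal N$.

Apply Lemmas 6.3 and 6.2 to $P_0=P'\oplus P''$. We obtain a local dual $\widehat P$ and $C_0(X)$-linear maps
$$P'\to\widehat P\leftarrow P''$$
that are compatible with the Dirac classes. By (1) and the Yoneda lemma, both maps are $KK$-equivalences over every open set. By [DM, Theorem 3.10], such a map is invertible in $E$-theory over $X$. This completes the proof of Theorem B. ∎

**Remark 6.4.**

1. The proof shows that $K_*(P(U))\cong K^c_*(U)$ for every local dual. This is the local form of the symbol isomorphism.
2. By uniqueness, $C^*(G)$ is $E$-equivalent to $C_0(T^*U)$ over any open set $U\subset X$ that is a smooth manifold. For a conical pseudomanifold $X$, it is $E$-equivalent over $X$ to the algebra of [DL1].
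3. The cone over the Cantor set is contractible, so it has a $K$-dual. It fails (W), so it has no local dual.
4. Let $X$ be a shrinking wedge of copies of a finite acyclic complex that is not simply connected. It is not locally contractible. By continuity of $K$-theory it satisfies (W), so it has a local dual.

## References

[An1] S. Antonyan, *Equivariant extension properties of coset spaces of locally compact groups and approximate slices*, arXiv:1103.0804.

[An2] S. Antonyan, *Extension properties of orbit spaces for proper actions revisited*, arXiv:2309.13491.

[AS] M. Atiyah, I. Singer, *The index of elliptic operators I*, Ann. of Math. 87 (1968).

[Bu] U. Bunke, *$E$-theory of $X$-$C^*$-algebras and functor formalisms*, arXiv:2605.19863.

[Ch] T. Chapman, *Lectures on Hilbert cube manifolds*, CBMS 28, AMS, 1976.

[Co] A. Connes, *Noncommutative geometry*, Academic Press, 1994.

[CS] A. Connes, G. Skandalis, *The longitudinal index theorem for foliations*, Publ. RIMS 20 (1984).

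[DL1] C. Debord, J.-M. Lescure, *$K$-duality for pseudomanifolds with isolated singularities*, J. Funct. Anal. 219 (2005).

[DL2] C. Debord, J.-M. Lescure, *$K$-duality for stratified pseudomanifolds*, Geom. Topol. 13 (2009).

[DM] M. Dadarlat, R. Meyer, *$E$-theory for $C^*$-algebras over topological spaces*, J. Funct. Anal. 263 (2012).

[EM1] H. Emerson, R. Meyer, *A characterization of the Dirac dual Dirac method*, arXiv:math/0311349.

[EM2] H. Emerson, R. Meyer, *Euler characteristics and Gysin sequences for group actions on boundaries*, Math. Ann. 334 (2006).

[EM3] H. Emerson, R. Meyer, *Dualities in equivariant Kasparov theory*, New York J. Math. 16 (2010).

[Ka] G. Kasparov, *Equivariant $KK$-theory and the Novikov conjecture*, Invent. Math. 91 (1988).

[KS1] G. Kasparov, G. Skandalis, *Groups acting on buildings, operator $K$-theory, and Novikov's conjecture*, $K$-Theory 4 (1991).

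[KS2] G. Kasparov, G. Skandalis, *Groups acting properly on "bolic" spaces and the Novikov conjecture*, Ann. of Math. 158 (2003).

[LV] M. Land, M. Volpe, *Homology manifolds via six functor formalisms*, arXiv:2607.00236.

[Me] R. Meyer, *Categorical aspects of bivariant $K$-theory*, arXiv:math/0702145.

[Mi] J. Milnor, *Construction of universal bundles II*, Ann. of Math. 63 (1956).

[MN] R. Meyer, R. Nest, *The Baum–Connes conjecture via localisation of categories*, Topology 45 (2006).

[NP] S. Nishikawa, V. Proietti, *Groups with Spanier–Whitehead duality*, arXiv:1908.03749.

[RS] J. Rosenberg, C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor*, Duke Math. J. 55 (1987).

[We] J. West, *Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk*, Ann. of Math. 106 (1977).

[Wi] R. Wilder, *Topology of manifolds*, AMS Colloquium Publications 32, 1949.
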